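\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{Proof.}}{$\qed$\par\bigskip}

\begin{document}
\title{Commuting pairs in indecomposable solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Yang--Baxter equation, set-theoretic solution, indecomposable solution, decomposition theorem, brace

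\begin{abstract}
It is proved that every finite, indecomposable, involutive, non-degenerate, set-theoretic solution $(X,r)$ of the Yang--Baxter equation with $|X|>1$ has an element $x$ such that $r(x,y)\neq (y,x)$ for all $y\in X$. This answers affirmatively a question of Agata and Alicja Smoktunowicz and extends Rump's decomposition theorem. The answer was previously known for multipermutation solutions and for solutions with a nilpotent permutation group. It is also shown that the elements $x$ with this property can form an arbitrarily small proportion of a simple solution.
\end{abstract}

\section{Introduction and preliminaries}\label{prelim}

Drinfeld \cite{Dr} proposed to investigate the solutions of the Yang--Baxter equation that are induced by maps of sets. The best understood of these are the involutive non-degenerate ones, whose theory began with \cite{ESS,GIVdB}. A finite solution of this kind can be split repeatedly until all its parts are indecomposable, and one would like to read off from the solution whether a splitting exists. The model for such criteria is Rump's theorem \cite{R05}, conjectured by Gateva-Ivanova: a finite solution with more than one element which fixes every pair $(x,x)$ is decomposable. We prove an extension of this theorem that was asked for in \cite{SS}.

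Consider a non-empty set $X$ and a map $r\colon X^2\longrightarrow X^2$, written as $r(x,y)=(\sigma_x(y),\gamma_y(x))$. The pair $(X,r)$ is an involutive, non-degenerate, set-theoretic solution of the Yang--Baxter equation if $r^2=\id$, the maps $\sigma_x,\gamma_y$ are permutations of $X$, and
$$(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).$$
In this case $\gamma_y(x)=\sigma^{-1}_{\sigma_x(y)}(x)$.

\bigskip
\noindent {\bf Convention.} From now on, a solution is a finite, involutive, non-degenerate, set-theoretic solution of the Yang--Baxter equation.
\bigskip

A family $(\sigma_x)_{x\in X}$ of permutations of a finite set $X$ comes from a solution if and only if
\begin{equation}\label{cycle}
\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}\quad\mbox{for all }x,y\in X,
\end{equation}
see \cite[Proposition 8.2]{Cedo}. The $\sigma_x$ generate the permutation group $\mathcal{G}(X,r)\subseteq\Sym_X$, which is solvable by \cite[Theorem 2.15]{ESS}. The solution is indecomposable if this group is transitive on $X$, and decomposable otherwise. A homomorphism of solutions is a map $f$ such that $f(\sigma_x(y))=\sigma_{f(x)}(f(y))$ for all $x,y$. A solution with more than one element is simple if every homomorphism defined on it is injective or constant.

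Our main tool is Rump's notion of a left brace \cite{R07}, in the form given in \cite{CJO}. This is a set $B$ with an abelian group structure $(B,+)$ and a group structure $(B,\cdot)$ such that $g(h+k)+g=gh+gk$ for all $g,h,k\in B$. The formula $\lambda_g(h)=-g+gh$ defines an action of $(B,\cdot)$ on $(B,+)$ by automorphisms, and
$$gh=g+\lambda_g(h),\qquad g+h=g\lambda_g^{-1}(h).$$
A left ideal is an additive subgroup $I$ invariant under every $\lambda_g$. It is also a multiplicative subgroup, and $gI=g+I$ for all $g\in B$. Let $B$ be finite and let $\omega$ be a set of primes. The Hall $\omega$-subgroup $B_\omega$ of $(B,+)$ is a left ideal, hence a Hall $\omega$-subgroup of $(B,\cdot)$. As usual, $p'$ is the set of primes different from $p$. Thus $B=B_p\oplus B_{p'}=B_pB_{p'}=B_{p'}B_p$.

The group $G=\mathcal{G}(X,r)$ is the multiplicative group of a left brace whose additive group is generated by the $\sigma_x$ and in which
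$$\lambda_g(\sigma_x)=\sigma_{g(x)}\quad\mbox{for all }g\in G,\ x\in X,$$
see \cite{Cedo,CJO}. If $h\in G_\omega$, then $\sigma_{h(x)}=-h+h\sigma_x\in h\sigma_x+G_\omega$. Hence
\begin{equation}\label{hall}
\sigma_{h(x)}\in h\sigma_xG_\omega\quad\mbox{for all }h\in G_\omega,\ x\in X.
\end{equation}
Standard facts on finite groups (Hall subgroups, the Frattini argument, coprime action, primitive solvable groups) can be found in \cite{Huppert,Isaacs}.

\begin{definition}
Let $(X,r)$ be a solution and $x,y\in X$. We call $y$ a partner of $x$ if $r(x,y)=(y,x)$; the case $y=x$ is allowed. An element without a partner is called isolated.
\end{definition}

\begin{lemma}\label{partner}
The element $y$ is a partner of $x$ if and only if $\sigma_x(y)=y$ and $\sigma_y(x)=x$. In this case $\sigma_y$ also fixes $\sigma_x(x)$.
\end{lemma}

\begin{proof}
The first assertion follows from the formula for $\gamma_y(x)$. For such a pair, (\ref{cycle}) says that $\sigma_x\sigma_y=\sigma_y\sigma_x$, so $\sigma_y(\sigma_x(x))=\sigma_x(x)$.
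\end{proof}

Rump's theorem deals with the solutions in which every element is its own partner. It has been extended under assumptions on the cycle type of the map $x\mapsto\sigma_x^{-1}(x)$ by Ram\'irez and Vendramin \cite{RV}, by Camp-Mora and Sastriques \cite{CMS}, and by Lebed, Ram\'irez and Vendramin \cite{LRV}. In another direction, Agata and Alicja Smoktunowicz asked in \cite[Question 6.7]{SS} whether a solution with more than one element is decomposable as soon as every element has some partner. They proved this for multipermutation solutions. Castelli and Kanrar \cite[Section 3]{CK} recently proved it when $\mathcal{G}(X,r)$ is nilpotent, by showing that, if such a solution is indecomposable, then some $\sigma_x$ has no fixed point. To our knowledge, no further cases were known.

The fixed point criterion of \cite{CK} cannot hold in general. Ced\'o and Okni\'nski \cite{CO} build simple solutions of prime power cardinality from formulas involving a Kronecker delta. In \cite[Section 4]{CO} they twist a formula of this kind by an automorphism $t$ of $\Z/(p^n)$, of order prime to $p$, with $t-\id$ invertible. In the resulting solutions every $\sigma_x$ has a fixed point (Remark \ref{twisted}).

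In this paper we answer the question affirmatively for all solutions, see Theorem \ref{main}. In Section \ref{blocks} we find, in every indecomposable solution, a system of blocks that is an affine space over $\F_p$, together with a twist $t$ of order prime to $p$, similar to the one in \cite[Section 4]{CO}. If $t-\id$ is not invertible, then some $\sigma_x$ has no fixed point. If it is invertible, then some element $z$ is displaced by $\sigma_z$ along a nonzero vector fixed by a Sylow $p$-subgroup. A partner of $z$ then leads, through a result on modules proved in Section \ref{modules}, to some $\sigma_x$ without fixed points. Primitive solvable groups and Sylow left ideals were used earlier to study decomposability, for instance in \cite{CJOprim,LRV}. Finally, in Section \ref{few} we iterate the Kronecker delta construction to show that isolated elements can be rare.

\section{Fixed vectors in simple modules}\label{modules}

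This section concerns finite groups only. Let $p$ be a prime and let $\K$ be the algebraic closure of $\F_p$. All modules are finite dimensional. We need two consequences of Clifford theory \cite[Sections 49--51]{CR}.

\begin{lemma}\label{clifford}
Let $J$ be a normal subgroup of a finite group $\Gamma$ and let $U$ be a simple $\K\Gamma$-module.
\begin{enumerate}[(i)]
\item If $\Gamma/J$ has a normal $p$-subgroup with cyclic quotient, then $U$ is a direct sum of pairwise non-isomorphic simple $\K J$-modules.
\item Let $e\in\Gamma$ and $\Delta=J\langle e\rangle$. If $U'$ is a simple quotient of a $\K\Delta$-submodule $U_1$ of $U$, then there is a nonzero $\K\Delta$-homomorphism $U\longrightarrow U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford's theorem, $U$ is a semisimple $\K J$-module.

(i) The multiplicity of a simple $\K J$-module in $U$, if nonzero, is the degree of an irreducible projective representation of a subgroup $I$ of $\Gamma/J$. The group $I$ has a normal $p$-subgroup $I_0$ with cyclic quotient. The values of the factor set generate a finite subgroup $Z$ of $\K^*$, whose order is prime to $p$. Thus the projective representation comes from an irreducible representation of a central extension $E$ of $I$ by $Z$. The preimage of $I_0$ in $E$ is $Z\times E_0$, where $E_0$ is a normal $p$-subgroup of $E$. Hence $E_0$ acts trivially. The group $E/E_0$ is cyclic modulo a central subgroup, so it is abelian, and the degree is $1$.

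(ii) The restriction map $\Hom_J(U,U')\longrightarrow\Hom_J(U_1,U')$ is surjective, by semisimplicity. It commutes with the operator $\psi\mapsto e\psi e^{-1}$. On the second space this operator has the eigenvalue $1$, because it fixes the quotient map. So it has the eigenvalue $1$ on the first space, and an eigenvector is the required homomorphism.
\end{proof}

Let $H$ be a finite solvable group with a Sylow $p$-subgroup $P$ and a Hall $p'$-subgroup $Q$. Since $H=PQ$ and $P\cap Q=1$, every left coset of $P$ meets every left coset of $Q$ in exactly one element.

\begin{proposition}\label{linear}
Let $V$ be a simple $\F_pH$-module. Assume that $b\in H$ and $P$ fix a common nonzero vector of $V$. For $a\in H$, let $e(a)$ be the element of $bP\cap aQ$. Then, for every $a\in H$ and every nonzero $\beta\in V$, there exists $h\in Q$ such that
$$h\beta\notin (e(ha)-\id)V.$$
\end{proposition}

\begin{proof}
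Let $u\neq 0$ be a vector fixed by $b$ and $P$, and let $S$ be its stabilizer in $H$. Then $S$ contains $P$ and all the values of $e$. Choose a chief series $H=J_0\supset J_1\supset\dots\supset J_l=1$. We prove the following by induction on $i$.

\medskip
\noindent $(*)_i$ There exists $h\in Q$ such that, for $\Gamma=J_i\langle e(ha)\rangle$, there are a simple $\K\Gamma$-module $U$, a nonzero vector $u_0\in U$ fixed by $S\cap\Gamma$, and an $\F_p\Gamma$-homomorphism $\phi\colon V\longrightarrow U$ with $\phi(h\beta)\neq 0$.
\medskip

For $i=0$, take $h=1$ and a simple quotient $U$ of $\K\otimes V$. The induced map $\phi\colon V\longrightarrow U$ is nonzero, hence injective, and we take $u_0=\phi(u)$.

Assume that $(*)_i$ holds for some $i<l$. Write
$$J=J_i,\quad J'=J_{i+1},\quad e=e(ha),\quad \Delta=J'\langle e\rangle,\quad w=\phi(h\beta).$$

Suppose first that $J/J'$ is a $p$-group. Then $J=J'(P\cap J)$, so $\Gamma=J'(S\cap\Gamma)$. Therefore $u_0$ generates $U$ as a $\K J'$-module. By Lemma \ref{clifford}(i), $U$ is a direct sum of pairwise non-isomorphic simple $\K J'$-modules. The group $\Delta$ permutes them, and the sums over its orbits decompose $U$ into simple $\K\Delta$-modules. Let $\psi\colon U\longrightarrow U'$ be the projection onto one of the latter such that $\psi(w)\neq 0$. The vector $\psi(u_0)$ generates $U'$, so it is nonzero, and it is fixed by $S\cap\Delta$. Thus $(*)_{i+1}$ holds for the same $h$, with $U'$, $\psi(u_0)$ and $\psi\phi$.

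Suppose now that $J/J'$ is a $p'$-group. Let $U'$ be a simple quotient of $\K\Delta u_0$. The image of $u_0$ in $U'$ is nonzero and fixed by $S\cap\Delta$. By Lemma \ref{clifford}(ii), there is a nonzero $\K\Delta$-homomorphism $\psi\colon U\longrightarrow U'$. We have $J=J'(Q\cap J)$, so $\Gamma=\Delta(Q\cap J)$. As $\Gamma w$ spans $U$, there exists $h'\in Q\cap J$ such that
$$\psi\phi(h'h\beta)=\psi(h'w)\neq 0.$$
Let $e'=e(h'ha)$. Both $e$ and $e'$ lie in $bP$, and
$$e'\in JhaQ=JeQ=eJQ=eJ'Q.$$
Hence $e^{-1}e'\in P\cap J'Q\subseteq J'$, and so $J'\langle e'\rangle=\Delta$. Thus $(*)_{i+1}$ holds for $h'h$, with $U'$, the image of $u_0$ and $\psi\phi$.

In $(*)_l$ we have $\Gamma=\langle e(ha)\rangle\subseteq S$. So $\Gamma$ fixes $u_0$ and acts trivially on $U$. Hence $\phi$ vanishes on $(e(ha)-\id)V$, while $\phi(h\beta)\neq 0$.
\end{proof}

\section{The twist of an indecomposable solution}\label{blocks}

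Throughout this section, $(X,r)$ is an indecomposable solution with $|X|>1$, and $G=\mathcal{G}(X,r)$.

Among the $G$-invariant partitions of $X$ with more than one block, consider those on which $G$ induces a permutation group of the least possible order. Choose one of these with the fewest blocks. The induced group is then primitive, and it is solvable. So, for some prime $p$, the set of blocks can be identified with a vector space $V\neq 0$ over $\F_p$ in such a way that the induced group is
$$V\rtimes H=\{v\mapsto av+\beta\mid a\in H,\ \beta\in V\},$$
where $H\subseteq\GL(V)$ is irreducible. Any block may serve as the zero vector. The block stabilizers have $p$-power index, so by Hall's theorem $G_{p'}$ fixes a block, and we take this block to be $0$.

Let $\pi(x)\in V$ be the block of $x\in X$. For $g\in G$, let $\rho(g)\in V\rtimes H$ be the induced permutation and let $\varepsilon(g)\in H$ be its linear part. Put
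$$P=\varepsilon(G_p),\qquad Q=\varepsilon(G_{p'}).$$
These are a Sylow $p$-subgroup and a Hall $p'$-subgroup of $H$. Moreover, $\rho(G_p)=V\rtimes P$, and $\rho$ coincides with $\varepsilon$ on $G_{p'}$.

The kernel $N$ of $\varepsilon$ is transitive on $X$. Otherwise its orbits would form an invariant partition with more than one block, on which $G$ induces a group of order at most $|H|<|V\rtimes H|$. This allows us to combine two elements of $X$ as follows.

\begin{lemma}\label{mix}
Let $x,y\in X$. Let $\alpha\in\rho(\sigma_x)Q$ be an affine map whose linear part lies in $\varepsilon(\sigma_y)P$. Then there exists $z\in X$ such that $\rho(\sigma_z)=\alpha$ and $\pi(z)=\pi(x)$.
\end{lemma}

\begin{proof}
As $N$ is normal, $N=(N\cap G_p)(N\cap G_{p'})$. Since $N$ is transitive, there are $g\in N\cap G_p$ and $h\in N\cap G_{p'}$ such that $h(x)=g(y)$. Call this element $z$. We have $\rho(h)=\varepsilon(h)=1$ and $\varepsilon(g)=1$. Hence $\pi(z)=\pi(x)$ and, by (\ref{hall}),
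$$\rho(\sigma_z)\in\rho(\sigma_x)Q,\qquad \varepsilon(\sigma_z)\in\varepsilon(\sigma_y)P.$$
Thus $\alpha^{-1}\rho(\sigma_z)$ lies in $Q$ and its linear part lies in $P$. So it is the identity.
\end{proof}

\begin{lemma}\label{twist}
There exist $x_0\in X$ and $s\in G_{p'}$ such that $s$ normalizes $G_p$ and $\varepsilon(\sigma_{x_0})P=\varepsilon(s)P$. Moreover, $\lambda_s(m)=sms^{-1}$ for all $m\in G_p$.
\end{lemma}

\begin{proof}
By transitivity and Sylow's theorem, there is $x_0\in X$ with stabilizer $K$ such that $K\cap G_p$ is a Sylow $p$-subgroup of $K$. Since $G=NK$, we have $\varepsilon(K)=H$, and therefore $\varepsilon(K\cap G_p)=P$. For $g\in K\cap G_p$, (\ref{hall}) gives $\sigma_{x_0}\in g\sigma_{x_0}G_p$, that is, $\sigma_{x_0}^{-1}g\sigma_{x_0}\in G_p$. Hence $\varepsilon(\sigma_{x_0})$ normalizes $P$.

So $\sigma_{x_0}$ normalizes $\varepsilon^{-1}(P)$, which has $G_p$ as a Sylow subgroup. By the Frattini argument, $\sigma_{x_0}\in N_G(G_p)\,\varepsilon^{-1}(P)$. Since $G=G_{p'}G_p$, we have $N_G(G_p)=(G_{p'}\cap N_G(G_p))G_p$, and the existence of $s$ follows.

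For $m\in G_p$, the coset $smG_{p'}$ equals both $sms^{-1}G_{p'}$ and $s+\lambda_s(m)+G_{p'}=\lambda_s(m)G_{p'}$. It contains only one element of $G_p$, so $\lambda_s(m)=sms^{-1}$.
\end{proof}

Fix such $x_0$ and $s$, and put $t=\rho(s)=\varepsilon(s)$. This element normalizes $P$ and has order prime to $p$. It plays the role of the automorphism $t$ of \cite[Section 4]{CO}.

Since $\lambda_s$ has order prime to $p$, the additive group of $G_p$ decomposes as
$$G_p=C\oplus D,\qquad C=\{m\in G_p\mid\lambda_s(m)=m\},\quad D=(\lambda_s-\id)(G_p).$$
By Lemma \ref{twist}, $C$ is the centralizer of $s$ in $G_p$. For $c\in C$, the map $\lambda_c$ commutes with $\lambda_s$, so it preserves $C$ and $D$. For $x\in X$, write
$$\sigma_x\in\kappa_x+d_x+G_{p'},\qquad \kappa_x\in C,\ d_x\in D.$$
The next result shows that, up to conjugation, the twisted elements $\rho(\kappa_x)t$ are all induced by elements of $X$.

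\begin{proposition}\label{conj}
\begin{enumerate}[(i)]
\item The elements $\kappa_x$, $x\in X$, generate the multiplicative group $C$.
\item For every $x\in X$ there exist $z\in X$ and $m\in G_p$ such that
$$\rho(\sigma_z)=\rho(m)^{-1}\rho(\kappa_x)\,t\,\rho(m)\quad\mbox{and}\quad \pi(z)=\rho(m)^{-1}(\pi(x)).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $\kappa_x$ generate $(C,+)$, and $\lambda_c(\kappa_x)=\kappa_{c(x)}$ for $c\in C$. Let $C_1$ be the multiplicative subgroup generated by the $\kappa_x$. If $c\in C_1$, then $c+\kappa_x=c\kappa_{c^{-1}(x)}\in C_1$. Thus $C_1$ contains all the sums of elements $\kappa_x$. As $C$ is finite, $C_1=C$.

(ii) Let $g=\kappa_xs$. The two factors commute and have coprime orders, so $s$ is a power of $g$. Hence an element of $D$ fixed by $\lambda_g$ lies in $C\cap D=0$. Therefore $\lambda_g-\id$ is invertible on $D$, and there is $m\in D$ with $\lambda_g(m)=m+d_x$. Since $g\in\kappa_x+G_{p'}$,
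$$gm=g+\lambda_g(m)\in m+\kappa_x+d_x+G_{p'}=(m+\sigma_x)G_{p'}=m\sigma_{m^{-1}(x)}G_{p'}.$$
Thus $\alpha=\rho(m^{-1}gm)$ lies in $\rho(\sigma_{m^{-1}(x)})Q$. Its linear part lies in $PtP=tP=\varepsilon(\sigma_{x_0})P$. Now apply Lemma \ref{mix} to $m^{-1}(x)$, $x_0$ and $\alpha$.
\end{proof}

\begin{proposition}\label{invertible}
Assume that every $\sigma_x$ has a fixed point. Then $t-\id$ is invertible on $V$. Moreover, there exists $z\in X$ such that $\pi(\sigma_z(z))-\pi(z)$ is a nonzero vector fixed by $P$.
\end{proposition}

\begin{proof}
Let $W=\{v\in V\mid tv=v\}$. By coprime action, $\rho(C)$ is the centralizer of $t$ in $\rho(G_p)=V\rtimes P$. Hence it preserves $W$ and contains the translations by the vectors of $W$. So the $p$-group $\rho(C)$ is transitive on $W$.

Suppose that $W\neq 0$. A maximal subgroup of $\rho(C)$ containing a point stabilizer is normal, so it contains all the point stabilizers. By Proposition \ref{conj}(i), some $\rho(\kappa_x)$ therefore has no fixed point in $W$. Both $t$ and $\rho(\kappa_x)$ are powers of $\rho(\kappa_x)t$, so this product has no fixed point in $V$. By Proposition \ref{conj}(ii), it is conjugate to some $\rho(\sigma_z)$. Then $\sigma_z$ has no fixed point, a contradiction.

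Hence $W=0$ and $t-\id$ is invertible. In particular, $\rho(C)$ fixes $0$, so $\rho(C)\subseteq P$. Let $w\neq 0$ be a vector fixed by the $p$-group $P$. Since $t$ normalizes $P$, the vectors $tw$ and $u=tw-w\neq 0$ are also fixed by $P$. Choose $x\in X$ with $\pi(x)=w$, and let $z$ and $m$ be as in Proposition \ref{conj}(ii). Then
$$\pi(\sigma_z(z))-\pi(z)=\rho(m)^{-1}(\rho(\kappa_x)tw)-\rho(m)^{-1}(w)=\varepsilon(m)^{-1}(tw-w)=u.$$
\end{proof}

\section{Existence of isolated elements}\label{isolated}

\begin{remark}\label{twisted}
{\rm The simple solutions of \cite[Theorem 4.2]{CO} are defined on $(\Z/(p^n))^2$ by
$$\sigma_{(a_1,a_2)}(c_1,c_2)=(t(c_1)+a_2,\ t(c_2-j_{t(c_1)+a_2-a_1})),$$
for suitable constants $j_a$ and an automorphism $t$ such that $t-\id$ is invertible. Solving first for $c_1$ and then for $c_2$, we see that every $\sigma_{(a_1,a_2)}$ has exactly one fixed point. So condition (b) below cannot be omitted.}
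\end{remark}

\begin{theorem}\label{main}
Let $(X,r)$ be an indecomposable solution with $|X|>1$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There exists $x\in X$ such that $\sigma_x$ has no fixed point.
\item There exists $z\in X$ such that no $\sigma_y$, $y\in X$, fixes both $z$ and $\sigma_z(z)$.
\end{enumerate}
In particular, $(X,r)$ has an isolated element. Thus a solution with more than one element, in which for every $x$ there is $y$ with $r(x,y)=(y,x)$, is decomposable.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{blocks}. Assume that (a) fails. By Proposition \ref{invertible}, there is $z\in X$ such that $u=\pi(\sigma_z(z))-\pi(z)$ is nonzero and fixed by $P$. We claim that $z$ satisfies (b).

Suppose that $\sigma_y$ fixes $z$ and $\sigma_z(z)$. Then $b=\varepsilon(\sigma_y)$ fixes $u$. Since $G$ is transitive on $V$, there is $x\in X$ such that
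$$\rho(\sigma_x)\colon v\mapsto av+\beta\quad\mbox{with }\beta\neq 0.$$
By Proposition \ref{linear}, there exist $h\in Q$ and $e\in bP\cap haQ$ such that $h\beta\notin(e-\id)V$. Hence the affine map
$$\alpha\colon v\mapsto ev+h\beta$$
has no fixed point in $V$. Note that $\alpha\in h\rho(\sigma_x)Q$. Choose $g\in G_{p'}$ with $\rho(g)=h$. By (\ref{hall}), $h\rho(\sigma_x)Q=\rho(\sigma_{g(x)})Q$. The linear part of $\alpha$ lies in $\varepsilon(\sigma_y)P$. So Lemma \ref{mix}, applied to $g(x)$ and $y$, gives $z'\in X$ with $\rho(\sigma_{z'})=\alpha$. Then $\sigma_{z'}$ has no fixed point, a contradiction. The claim follows.

By Lemma \ref{partner}, an element $x$ as in (a) is isolated, and so is an element $z$ as in (b).
\end{proof}

Rump's theorem was not used in the proof. Finiteness is needed, because \cite{R05} contains an infinite indecomposable example with $r(x,x)=(x,x)$ for all $x$. Involutivity is also needed, as the map $r(x,y)=(y,y^{-1}xy)$ on the three transpositions of $\Sym_3$ shows.

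For prime power cardinalities, the first coordinate of the formula in Remark \ref{twisted} accounts for every failure of (a).

\begin{corollary}
Let $(X,r)$ be an indecomposable solution of cardinality $p^n>1$, with $p$ prime, such that every $\sigma_x$ has a fixed point. Then $\mathcal{G}(X,r)$ has a system of blocks, identified with a vector space $V\neq 0$ over $\F_p$, on which every $\sigma_x$ acts as
$$v\mapsto tv+\beta_x,\qquad \beta_x\in V.$$
Here $t\in\GL(V)$ does not depend on $x$, it has order prime to $p$, and $t-\id$ is invertible.
\end{corollary}

\begin{proof}
The prime of Section \ref{blocks} must be $p$, and $G_p$ is transitive on $X$. By (\ref{hall}), every $\sigma_x$ lies in $G_p\sigma_{x_0}G_p$, so $\varepsilon(\sigma_x)\in tP$. Hence $H=\langle t\rangle P$, and $P$ is normal in $H$. The vectors fixed by $P$ form a nonzero $H$-submodule of $V$, so $P=1$. It remains to apply Proposition \ref{invertible}.
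\end{proof}

\section{Simple solutions with few isolated elements}\label{few}

In this section we show that condition (a) of Theorem \ref{main} cannot be omitted either, and that no positive proportion of isolated elements can be guaranteed. As in \cite[Sections 2 and 3]{CO}, we add a coordinate that is changed by a Kronecker delta. Here the new coordinate selects an additive multiple of a generator of the permutation group. These multiples are the cablings studied in \cite{LRV}.

Let $p$ be an odd prime. Let $(Y,r')$ be an indecomposable solution, with permutations $\tau_a$, $a\in Y$, such that $p\tau_a=0$ in the left brace $\mathcal{G}(Y,r')$ for all $a$. Then the additive multiple $i\tau_a$ is defined for $i\in\Z/(p)$. Let $X=Y\times\Z/(p)$, and define $\sigma_{(a,i)}\in\Sym_X$ by
$$\sigma^{-1}_{(a,i)}(b,j)=((i\tau_a)^{-1}(b),\ j+\delta_{a,b}).$$

\begin{lemma}\label{extension}
These permutations define a simple indecomposable solution $(X,r)$. For every integer $k\geq 0$,
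\begin{equation}\label{multiple}
(k\sigma_{(a,i)})^{-1}(b,j)=\left(\left(\left(ki+\tbinom{k}{2}\right)\tau_a\right)^{-1}(b),\ j+k\delta_{a,b}\right).
\end{equation}
In particular, $p\sigma_x=0$ for all $x\in X$.
\end{lemma}

\begin{proof}
For $g\in\mathcal{G}(Y,r')$, $b\in Y$ and $j\in\Z/(p)$ we have
\begin{equation}\label{sum}
g\cdot(j\tau_{g^{-1}(b)})=g\lambda_g^{-1}(j\tau_b)=g+j\tau_b.
\end{equation}
Hence, for $x=(a,i)$ and $y=(b,j)$,
$$\sigma^{-1}_{\sigma_x^{-1}(y)}\sigma_x^{-1}(c,l)=\left((i\tau_a+j\tau_b+\delta_{a,b}\tau_b)^{-1}(c),\ l+\delta_{a,c}+\delta_{b,c}\right).$$
This is symmetric in $x$ and $y$, because $\delta_{a,b}\tau_b=\delta_{a,b}\tau_a$. So (\ref{cycle}) holds. Formula (\ref{multiple}) follows by induction on $k$ from (\ref{sum}) and the equality $(k+1)\sigma_x=(k\sigma_x)\sigma_{(k\sigma_x)^{-1}(x)}$. As $p$ is odd, it gives $p\sigma_x=0$.

Let $F_a=\{a\}\times\Z/(p)$. The permutation $\sigma_{(a,0)}$ is a $p$-cycle with support $F_a$, and $\sigma_{(a,1)}$ permutes the sets $F_b$ as $\tau_a$ permutes $Y$. Hence $(X,r)$ is indecomposable.

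Let $f$ be a homomorphism defined on $X$, with $f(a,i)=f(b,j)$ for some $(a,i)\neq(b,j)$. If $a\neq b$, then applying $\sigma^{-1}_{(a,0)}$ gives $f(a,i+1)=f(b,j)=f(a,i)$. So we may assume that $a=b$. Applying the powers of $\sigma_{(a,0)}$, we see that $f$ is constant on $F_a$. By transitivity, $f$ is constant on every $F_c$. In particular $f(c,0)=f(c,1)$, so
$$f(\sigma^{-1}_{(c,0)}(y))=f(\sigma^{-1}_{(c,1)}(y))$$
for all $c\in Y$ and $y\in X$. This means that $f$ takes the same value on $F_{c'}$ and on $F_{\tau_c^{-1}(c')}$ for all $c,c'\in Y$. Since $(Y,r')$ is indecomposable, $f$ is constant. Thus $(X,r)$ is simple.
\end{proof}

\begin{theorem}
For every odd prime $p$ and every $n\geq 2$, there is a simple solution of cardinality $p^n$ with exactly $p(p-1)^{n-1}$ isolated elements. It is indecomposable and does not satisfy condition (b) of Theorem \ref{main}.
\end{theorem}

\begin{proof}
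Start with the solution of cardinality $1$ and apply Lemma \ref{extension} repeatedly. This gives simple indecomposable solutions on the sets $X_n=(\Z/(p))^n$. (For $n=2$ we obtain, up to a change of sign, the solution of \cite[Remark 3.1]{CO} with $m=p$.) Write $x_1$ for the first coordinate of $x\in X_n$. Define maps $\nu_n\colon X_n\times\Z/(p)\longrightarrow\Z/(p)$ by
$$\nu_1(x,k)=k,\qquad \nu_{n+1}((a,i),k)=\nu_n\left(a,\ ki+\tfrac{k(k-1)}{2}\right).$$
By (\ref{multiple}) and induction on $n$, the first coordinate of $(k\sigma_x)^{-1}(y)$ is $y_1+\nu_n(x,k)$. In the same way, if $x_1\neq y_1$, then its other coordinates are those of $y$.

Note that $\nu_n(x,0)=0$, and that $i\mapsto ki+k(k-1)/2$ is a bijection of $\Z/(p)$ for $k\neq 0$. By induction, for $k\neq 0$ there are exactly $(p-1)^{n-1}$ elements $x$ with a prescribed first coordinate and with $\nu_n(x,k)\neq 0$. Hence the set
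$$E=\{x\in X_n\mid\nu_n(x,1)\neq 0\}$$
has $p(p-1)^{n-1}$ elements. As $n\geq 2$, its complement contains elements with every first coordinate.

If $x\in E$, then $\sigma_x$ has no fixed point, so $x$ is isolated. If $x\notin E$, then $\sigma_x$ fixes every $y$ with $y_1\neq x_1$. Thus any two elements outside $E$ with different first coordinates are partners, and $E$ is the set of isolated elements. Finally, let $z\in X_n$. Since $p\geq 3$, there is $y\notin E$ whose first coordinate differs from those of $z$ and $\sigma_z(z)$. Then $\sigma_y$ fixes both elements, so (b) fails.
\end{proof}

\end{document}
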